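\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\mbf}{\mathbf}
\newcommand{\msc}{\mathcal}
\newcommand{\op}{\operatorname}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title[The universal theory of free lattices]{The universal theory of free lattices: exact complexity and the limit of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the universal theory of infinite free lattices is EXPTIME-complete, and that in infinite rank it remains so when parameters are allowed. The proof rests on a characterization of the finite partially defined lattices that embed in a free lattice. It also repairs the decidability proof of Nation and Paolini, whose reduction to finite bounded lattices we show to fail. We prove further that solvability of equations with coefficients is NP-complete in every free lattice of rank at least two, and that the $\forall\exists$-theory of every infinite free lattice is undecidable.
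\end{abstract}

\maketitle

\section{Introduction}

Decision problems for lattices go back to Skolem \cite{Sk}, whose algorithm decides in polynomial time whether a quasi-identity holds in all lattices, and to Whitman's solution of the word problem for free lattices \cite{W1}. The first-order theory of the free lattices $\mbf F_\kappa$ was taken up by Nation and Paolini \cite{NP1}. The main theorem of \cite{NP2} states that the $\forall$-theory of $\mbf F_\kappa$, which is the same for all $\kappa\geq3$, is decidable, while \cite{NP3} shows that the full theory is undecidable. This leaves three questions:
\begin{itemize}
\item What is the computational complexity of the $\forall$-theory?
\item Does decidability survive when parameters are allowed?
\item At which quantifier prefix does undecidability begin?
\end{itemize}
Our main theorem answers the first question, and answers the second in infinite rank.

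\begin{thm}\label{main}
Let $\kappa\geq3$ be a cardinal.
\begin{enumerate}[(1)]
\item The $\forall$-theory of $\mbf F_\kappa$ is $\mathrm{EXPTIME}$-complete. So is the set of quasi-identities true in $\mbf F_\kappa$.
\item The exponential upper bound extends to $\forall$-sentences with parameters, provided that at least three free generators do not occur in the parameters. In particular, for infinite $\kappa$ it holds with arbitrary parameters.
\end{enumerate}
\end{thm}

Thus, in contrast with Skolem's result, no polynomial time algorithm decides the quasi-identities of free lattices. Our lower bound applies to every class of semidistributive lattices that contains $\mbf F_3$.

As in \cite{NP2}, the starting point is to ask whether a finite partially defined lattice $\mbf S$ embeds in a free lattice. The arXiv version of \cite{NP2} reduces this to a question about finite bounded lattices, once $\mbf S$ satisfies Whitman's condition. That reduction, \cite[Theorem~3.1]{NP2}, is false as stated, and the resulting algorithm accepts a false sentence: see the eight-element example in Section~\ref{sec:example}. We therefore use no result of \cite{NP2}, and Theorem~\ref{main} includes a new proof of decidability.

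Our criterion, Theorem~\ref{embedding}, treats inclusions and non-inclusions separately. The inclusions are governed by a \emph{rank function}, which rules out circular definitions. The non-inclusions are governed by a game on pairs of subsets of $\mbf S$, and this game is the source of the exponential cost. The maps $\beta$ and $\alpha$ that connect the two halves are modelled on the bounded homomorphisms of McKenzie \cite{McK} and Kostinsky \cite{Kos}. Reading Whitman's algorithm as a game is also a known idea, see Santocanale \cite{San}.

When there are no negations the game is not needed, and neither is the proviso on parameters.

\begin{thm}\label{equations}
For every $\kappa\geq2$, the positive existential theory of $\mbf F_\kappa$ with arbitrary parameters is $\mathrm{NP}$-complete. So is the problem of whether a finite system of equations with coefficients in $\mbf F_\kappa$ has a solution in $\mbf F_\kappa$.
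\end{thm}

For instance, one can decide whether a given lattice polynomial has a fixed point. We turn now to the third question. The undecidability proof of \cite{NP3} codes bipartite graphs in canonical forms, and claims no bound on the quantifier prefix. We use a similar coding, together with an \emph{existential} definition of canonical joinands, to show that a single alternation is already too much.

\begin{thm}\label{undecidable}
For every $\kappa\geq3$, the $\forall\exists$-theory (equivalently, the $\exists\forall$-theory) of $\mbf F_\kappa$ is undecidable.
\end{thm}

One case is not settled here. In $\mbf F_3$ nothing lies strictly between $x_1\wedge x_2\wedge x_3$ and $x_1\wedge x_2$, while in $\mbf F_4$ something does. Our criterion does not detect such coverings, and we leave the following open.

\begin{prob}
For $3\leq n<\omega$, is the $\forall$-theory of $\mbf F_n$ with arbitrary parameters decidable?
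\end{prob}

The paper is organized as follows. Section~2 develops rank functions and the game. Section~3 combines them to prove the upper bounds and Theorem~\ref{equations}. Section~4 contains the lower bound of Theorem~\ref{main}, and Section~5 proves Theorem~\ref{undecidable}.

\subsection{Notation}
The language is $\{\vee,\wedge\}$. We take the inclusions $s\leq t$ as atomic formulas, and regard an equation as two inclusions. Parameters are given as terms in the free generators, so they amount to constants for generators. We write $\mbf F(Y)$ for the free lattice on $Y$; when $Y$ is finite, $0$ and $1$ are its least and greatest elements. Completeness refers to polynomial time many-one reductions. We use the following facts and their duals, all from Chapter~I of \cite{FJN}.

\begin{fact}\label{facts}
Let $\mbf F$ be a free lattice.
\begin{enumerate}[(1)]
\item The generators of $\mbf F$ are join prime and meet prime, and $\mbf F$ satisfies Whitman's condition
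\[
(\mathrm W)\qquad u=\textstyle\bigwedge_i u_i\leq\bigvee_j v_j=v\ \text{ implies that some }u_i\leq v\text{ or }u\leq\text{some }v_j .
\]
\item Call $Z\subseteq F$ \emph{independent} if no element of $Z$ is below a join, or above a meet, of finitely many others. An independent set freely generates a sublattice, and $\mbf F_3$ has an infinite independent subset \cite[1.12, 1.28]{FJN}.
\item Each $t\in F$ is the join of a finite antichain $C(t)$ of join irreducible elements, its \emph{canonical joinands}, such that whenever $t=\bigvee Y$, each member of $C(t)$ is below a member of $Y$. In particular $t=\bigvee C(t)$ is irredundant. If $z\in C(t)$ is not a generator, then $z$ has at least two canonical meetands, none of them below $t$ \cite[1.17--1.19]{FJN}.
\item $\mbf F$ is semidistributive. In any semidistributive lattice, $t=\bigvee_i a_i=\bigvee_j b_j$ implies $t=\bigvee_{i,j}(a_i\wedge b_j)$ (J\'onsson and Kiefer, see \cite[1.21]{FJN}).
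\end{enumerate}
\end{fact}

\section{The strategy for the upper bound}

\subsection{Partially defined lattices}
A \emph{partially defined lattice} (PDL) is a finite poset $\mbf S$ with a list of \emph{defined} joins $t=\bigvee Y$ and meets $s=\bigwedge Y$, where $Y\neq\varnothing$, each of them correct in the poset. A \emph{homomorphism} from $\mbf S$ to a lattice preserves the order and the defined operations. An \emph{embedding} also reflects the order. An element $x$ is \emph{doubly prime in $\mbf S$} if $x\leq\bigvee Y$, for a defined join, implies $x\leq y$ for some $y\in Y$, and dually.

Consider a sentence $\exists\mbf v\,\varphi$ with $\varphi$ quantifier-free. Let $X$ be the set of generators occurring in it as constants, and $U$ the set of its subterms. A \emph{diagram} of $\varphi$ is a quasiorder $\preceq$ on $U$ such that:
\begin{itemize}
\item each $s\vee t\in U$ is a least upper bound of $s$ and $t$, and dually;
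\item distinct elements of $X$ are incomparable;
\item $\varphi$ is true when $\leq$ is read as $\preceq$.
\end{itemize}
The quotient poset, with the joins and meets named by $U$, is a PDL containing $X$ as an antichain. Any tuple satisfying $\varphi$ induces a diagram. Hence $\exists\mbf v\,\varphi$ holds in a free lattice $\mbf F$ if and only if the PDL of some diagram has an embedding into $\mbf F$ that fixes $X$ pointwise.

The next lemma lets us use as many auxiliary generators as we like.

\begin{lm}\label{three}
Let $X\subseteq G$ be finite sets, and let $\mbf F$ be a free lattice whose generators include $X$ and three further elements $y_1,y_2,y_3$. Then $\mbf F(G)$ has an embedding into $\mbf F$ fixing $X$.
\end{lm}

\begin{proof}
Let $Z$ be an infinite independent subset of $\mbf F(y_1,y_2,y_3)$. It suffices to show that $X\cup Z$ is independent. No $x\in X$ is below a join of other elements of $X\cup Z$, since $x$ is not below the join of the other elements of $X\cup\{y_1,y_2,y_3\}$. Suppose $z\in Z$ is below $\bigvee(X\cup Z')$, with $Z'\subseteq Z\setminus\{z\}$ finite and nonempty. The endomorphism that fixes the $y_i$ and sends every other generator to $y_1\wedge y_2\wedge y_3$ gives $z\leq\bigvee Z'$, a contradiction. Meets are dual.
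\end{proof}

\subsection{Rank functions}

\begin{defn}\label{rank}
A \emph{rank function} on a PDL $\mbf S$ is a map $\rho:S^2\to\mathbb N\cup\{\infty\}$, with $\rho(s,t)$ finite exactly when $s\leq t$, such that:
\begin{enumerate}[(R1)]
\item if $s'\leq s$ and $t\leq t'$, then $\rho(s',t')\leq\rho(s,t)$;
\item if $\rho(s,t)$ is odd and $t=\bigvee Y$ is defined, then $\rho(s,y)\leq\rho(s,t)$ for some $y\in Y$;
\item if $\rho(s,t)$ is even and $s=\bigwedge Y$ is defined, then $\rho(y,t)\leq\rho(s,t)$ for some $y\in Y$.
\end{enumerate}
\end{defn}

Here $\infty$ is neither odd nor even. Only the order and the parity of the values matter, so if $\mbf S$ has a rank function, it has one whose finite values are at most $2|S|^2$.

\begin{lm}\label{rank-nec}
A PDL that embeds in a free lattice has a rank function.
\end{lm}

\begin{proof}
We may assume $S\subseteq\mbf F(Z)$ with $Z$ finite. Let $H_0$ be the closure of $Z$ under joins. For $k>0$, let $H_k$ be the closure of $H_{k-1}$ under meets if $k$ is odd, and under joins if $k$ is even. For $s\leq t$, let $\rho(s,t)$ be the least $k$ such that $s\leq w\leq t$ for some $w\in H_k$. Then (R1) is clear.

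Let $k=\rho(s,t)$ be witnessed by $w$. Suppose that $k$ is odd and $t=\bigvee Y$, and write $w=\bigwedge w_i$ with $w_i\in H_{k-1}$. By minimality of $k$, no $w_i$ is below $t$. So (W) gives $w\leq y$ for some $y\in Y$, which proves (R2). The proof of (R3) is dual if $k>0$. If $k=0$ and $s=\bigwedge Y$, then $w$ is a join of generators, and (W) together with their meet primeness gives $y\leq w$ for some $y\in Y$.
\end{proof}

A \emph{sandwich} for $\mbf S$ in a lattice $\mbf L$ is a pair of order preserving maps $\beta,\alpha:S\to L$ such that $\beta\leq\alpha$ pointwise, $\beta$ preserves the defined joins, and $\alpha$ preserves the defined meets.

\begin{lm}[The Sandwich Lemma]\label{sandwich}
If $\mbf S$ has a rank function and $(\beta,\alpha)$ is a sandwich for $\mbf S$ in $\mbf L$, then there is a homomorphism $h:\mbf S\to\mbf L$ with $\beta\leq h\leq\alpha$.
\end{lm}

\begin{proof}
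Define maps $w_k:S\to L$ by recursion on $k\geq0$:
\begin{align*}
w_k(t)&=\beta(t)\vee\bigvee\{w_j(s): j<k,\ j\text{ odd},\ \rho(s,t)\leq j\} &&(k\text{ even}),\\
w_k(s)&=\alpha(s)\wedge\bigwedge\{w_j(t): j<k,\ j\text{ even},\ \rho(s,t)\leq j\} &&(k\text{ odd}).
\end{align*}
By (R1), each $w_k$ preserves order.

\smallskip\noindent\emph{Step 1: $w_k(s)\leq w_l(s)$ for $k$ even and $l$ odd.} We compare each displayed joinand of $w_k(s)$ with each displayed meetand of $w_l(s)$. First, $\beta(s)\leq\alpha(s)$. For a meetand $w_j(t)$ we have $s\leq t$, so $\beta(s)\leq\beta(t)\leq w_j(t)$. Dually, each joinand $w_i(r)$ is below $\alpha(s)$. Finally, for a joinand $w_i(r)$ and a meetand $w_j(t)$, (R1) gives $\rho(r,t)\leq\min(i,j)$. If $i<j$, then $w_i(r)$ is a joinand of $w_j(t)$. If $j<i$, then $w_j(t)$ is a meetand of $w_i(r)$. Either way $w_i(r)\leq w_j(t)$.

\smallskip\noindent\emph{Step 2: the sequence stabilizes.} Let $N$ bound the finite values of $\rho$, and let $k\geq N$. Then $w_k(s)$ is a meetand of $w_{k+1}(s)$ if $k$ is even, and a joinand if $k$ is odd. By Step~1, $w_k=w_{k+1}$. Put $h=w_N$. Since $h=w_k$ for large $k$ of both parities, we have $\beta\leq h\leq\alpha$ and
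\begin{equation}\label{below}
w_j(s)\leq h(t)\quad\text{whenever $j$ is odd and }\rho(s,t)\leq j .
\end{equation}

\noindent\emph{Step 3: $h$ is a homomorphism.} Let $t=\bigvee Y$ be defined and put $u=\bigvee h(Y)$. Then $u\leq h(t)$ and $\beta(t)=\bigvee\beta(Y)\leq u$. To get $h(t)\leq u$, it remains to show that $w_j(s)\leq u$ whenever $j$ is odd and $r=\rho(s,t)\leq j$. We induct on $r$.

If $r$ is odd, then $\rho(s,y)\leq j$ for some $y\in Y$ by (R2), and \eqref{below} gives $w_j(s)\leq h(y)\leq u$. If $r$ is even, then $r<j$, so $w_j(s)\leq w_r(t)$. Now $w_r(t)$ is the join of $\beta(t)$ and of elements $w_i(s')$ with $i$ odd and $\rho(s',t)\leq i<r$. These are below $u$ by induction. Meets are handled dually, using (R3).
\end{proof}

\begin{cor}\label{constants}
In Lemma~\ref{sandwich}, suppose moreover that $X\subseteq S\cap L$ is an antichain of doubly prime elements of $\mbf S$, and that $\beta(x)\leq x\leq\alpha(x)$ for $x\in X$. Then $h$ can be chosen to fix $X$.
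\end{cor}

\begin{proof}
With the comparisons in braces taken in $\mbf S$, put
\[
\beta'(s)=\beta(s)\vee\bigvee\{x\in X:x\leq s\},\qquad
\alpha'(s)=\alpha(s)\wedge\bigwedge\{x\in X:s\leq x\}.
\]
By primeness, $\beta'$ preserves defined joins and $\alpha'$ preserves defined meets. If $s\leq x$ then $\beta(s)\leq\beta(x)\leq x$, and dually; and $x\leq s\leq x'$ forces $x=x'$. Hence $\beta'\leq\alpha'$. The lemma applied to $(\beta',\alpha')$ gives $h$ with $x\leq\beta'(x)\leq h(x)\leq\alpha'(x)\leq x$.
\end{proof}

\subsection{Cover systems}
It remains to determine which non-inclusions a sandwich can achieve. We do this in a setting that will also serve for the lower bound.

\begin{defn}
A \emph{cover system} consists of disjoint finite sets $P$ and $Q$, a set of \emph{edges} $E\subseteq P\times Q$, and a set of \emph{covers} $(p,Y)$ with $Y\neq\varnothing$ and $\{p\}\cup Y$ contained in $P$ or in $Q$. A \emph{solution} in a lattice $\mbf L$ is a pair of maps $\beta:P\to L$ and $\alpha:Q\to L$ such that
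\begin{itemize}
\item $\beta(p)\leq\alpha(q)$ for each edge $(p,q)$;
\item $\beta(p)\leq\bigvee\beta(Y)$ for each cover $(p,Y)$ in $P$;
\item $\alpha(q)\geq\bigwedge\alpha(Y)$ for each cover $(q,Y)$ in $Q$.
\end{itemize}
\end{defn}

Let $A$ be a subset of $P$ or of $Q$. An \emph{obligation} of $A$ is a set $Y$ disjoint from $A$ such that $(p,Y)$ is a cover for some $p\in A$. Put $\msc W_0=\varnothing$. For nonempty $A\subseteq P$ and $B\subseteq Q$, let $(A,B)\in\msc W_{r+1}$ if:
\begin{enumerate}[(i)]
\item there is no edge between $A$ and $B$;
\item each obligation of $A$ meets some $A'$ with $(A',B)\in\msc W_r$;
\item each obligation of $B$ meets some $B'$ with $(A,B')\in\msc W_r$.
\end{enumerate}
The sets $\msc W_r$ increase with $r$, and the pairs in their union are called \emph{winning}. In the corresponding game, one player names an obligation and the other replaces that side by a set meeting it. The second player must avoid edges and end the play in finitely many moves.

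\begin{lm}\label{game-nec}
If $(\beta,\alpha)$ is a solution in a free lattice and $\beta(p)\nleq\alpha(q)$, then there is a winning pair $(A,B)$ with $p\in A$ and $q\in B$.
\end{lm}

\begin{proof}
For terms $u,v$ in the generators, put $A_u=\{p':u\leq\beta(p')\}$ and $B_v=\{q':\alpha(q')\leq v\}$. We show that $(A_u,B_v)$ is winning whenever $u\nleq v$ and both sets are nonempty, by induction on the total length of $u$ and $v$. Terms for $\beta(p)$ and $\alpha(q)$ then give the lemma.

An edge between $A_u$ and $B_v$ would give $u\leq v$. Let $Y$ be an obligation of $A_u$, so that $u\leq\bigvee\beta(Y)$. Choose a shortest subterm $u'$ of $u$ with $u'\leq\bigvee\beta(Y)$ and $u'\nleq v$. By minimality, $u'$ is not a join, and if it is a meet, then none of its meetands is below $\bigvee\beta(Y)$. So (W), or the primeness of generators, gives $u'\leq\beta(y)$ for some $y\in Y$. Thus $A_{u'}$ meets $Y$. In particular $u'$ is a proper subterm, and $(A_{u'},B_v)$ is winning by induction. Obligations of $B_v$ are dual.
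\end{proof}

\begin{lm}\label{game-suff}
Let $G$ be the disjoint union of $P$, $Q$ and $E$. There is a solution $(\beta,\alpha)$ in $\mbf F(G)$ such that $\beta(p)\leq e\leq\alpha(q)$ for each edge $e=(p,q)$, and $\bigwedge\beta(A)\nleq\bigvee\alpha(B)$ for each winning pair $(A,B)$.
\end{lm}

\begin{proof}
For a nonempty subset $A$ of $P$ or of $Q$, let $G(A)$ consist of $A$ and the edges incident with $A$. For nonempty $A\subseteq P$ and $B\subseteq Q$, put $u_{A,0}=0$, $v_{B,0}=1$ and
\[
u_{A,k+1}=\bigwedge G(A)\wedge\bigwedge_{Y}\ \bigvee_{A'\cap Y\neq\varnothing}u_{A',k},\qquad
v_{B,k+1}=\bigvee G(B)\vee\bigvee_{Z}\ \bigwedge_{B'\cap Z\neq\varnothing}v_{B',k},
\]
where $Y$ ranges over the obligations of $A$ and $Z$ over those of $B$. By induction, $u_{A,k}$ increases and $v_{B,k}$ decreases with $k$.

We claim that $u_{A,k}\nleq v_{B,l}$ whenever $(A,B)\in\msc W_r$ and $k,l\geq r$. Induct on $r$, the case $r=0$ being vacuous. Write $u=u_{A,k}$ and $v=v_{B,l}$. Let $U_Y$ be the meetand of $u$ indexed by $Y$, and $V_Z$ the joinand of $v$ indexed by $Z$. By (ii), (iii) and induction, $U_Y\nleq v$ and $u\nleq V_Z$ for all $Y$ and $Z$. If $u\leq v$, then by (W) and duality we may assume that $g\leq v$ for some $g\in G(A)$. As $g$ is join prime, either $g\in G(B)$, contrary to (i), or $u\leq g\leq V_Z$ for some $Z$, which we have excluded. This proves the claim.

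Choose $K\geq1$ such that $\msc W_K$ contains all winning pairs, and put
\[
\beta(p)=\bigvee_{A\ni p}u_{A,K},\qquad\alpha(q)=\bigwedge_{B\ni q}v_{B,K}.
\]
Clearly $\beta(p)\leq e\leq\alpha(q)$ for each edge $e=(p,q)$. Let $(p,Y)$ be a cover in $P$ and let $p\in A$. If $A$ meets $Y$, then $u_{A,K}\leq\bigvee\beta(Y)$ directly. Otherwise $Y$ is an obligation of $A$, and
\[
u_{A,K}\leq\bigvee_{A'\cap Y\neq\varnothing}u_{A',K-1}\leq\bigvee\beta(Y).
\]
Together with the dual, this shows that $(\beta,\alpha)$ is a solution. Finally, $u_{A,K}\leq\bigwedge\beta(A)$ and $\bigvee\alpha(B)\leq v_{B,K}$, so the claim gives the required non-inclusions.
\end{proof}

\section{Implementing the strategy}

\subsection{The embedding theorem}
To a PDL $\mbf S$ we attach a cover system. Let $P$ and $Q$ be two copies of $S$, with an edge between the two copies of each element. The covers in $P$ are $(s,\{t\})$ for $s\leq t$, and $(t,Y)$ for each defined join $t=\bigvee Y$. The covers in $Q$ are dual. The solutions of this system are exactly the sandwiches for $\mbf S$.

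\begin{thm}\label{embedding}
Let $\mbf S$ be a PDL, let $X\subseteq S$ be a possibly empty antichain, and let $\mbf F$ be a free lattice whose generators include $X$ and at least three other elements. Then $\mbf S$ has an embedding into $\mbf F$ fixing $X$ if and only if:
\begin{enumerate}[(a)]
\item every element of $X$ is doubly prime in $\mbf S$;
\item $\mbf S$ has a rank function;
\item whenever $s\nleq t$ in $\mbf S$, there is a winning pair $(A,B)$ with $s\in A$ and $t\in B$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h$ be such an embedding. Then (a) holds by Fact~\ref{facts}(1), and (b) by Lemma~\ref{rank-nec}. Condition (c) is Lemma~\ref{game-nec} for the solution $(h,h)$.

Conversely, assume (a)--(c), and take the sandwich $(\beta,\alpha)$ in $\mbf F(G)$ given by Lemma~\ref{game-suff}. Identify each $x\in X$ with the edge between its two copies, so that $X\subseteq G$ and $\beta(x)\leq x\leq\alpha(x)$. Corollary~\ref{constants} gives a homomorphism $h:\mbf S\to\mbf F(G)$ fixing $X$, with $\beta\leq h\leq\alpha$. If $s\nleq t$, then $\beta(s)\nleq\alpha(t)$ by (c), and hence $h(s)\nleq h(t)$. So $h$ is an embedding, and Lemma~\ref{three} carries it into $\mbf F$.
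\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Since EXPTIME is closed under complement, we may consider an existential sentence, say with $n$ subterms. Run through its at most $2^{n^2}$ diagrams, and test conditions (a)--(c) of Theorem~\ref{embedding} for each. Condition (a) is checked directly. For (b), there are at most $(2n^2+2)^{n^2}$ candidate functions. For (c), there are at most $4^n$ pairs $(A,B)$, so the sequence $\msc W_r$ stabilizes within $4^n$ steps, each computable in exponential time. The total time is exponential in a polynomial of the length of the sentence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equations}]
Let $\varphi$ be positive and quantifier-free, with set of constants $X$. If $X=\varnothing$, any constant tuple satisfies $\varphi$, so assume $X\neq\varnothing$. We claim that $\exists\mbf v\,\varphi$ holds in $\mbf F_\kappa$ if and only if the PDL of some diagram satisfies (a) and (b).

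Necessity follows from Fact~\ref{facts}(1) and Lemma~\ref{rank-nec}. For sufficiency, apply Corollary~\ref{constants} to the constant maps $\beta=0$ and $\alpha=1$ in $\mbf F(X)$. We get a homomorphism into $\mbf F(X)\subseteq\mbf F_\kappa$ fixing $X$, and it yields a solution because $\varphi$ is positive. A diagram and a rank function can be guessed and checked in polynomial time, so the problem is in NP.

For hardness, let $a\neq b$ be generators. Given a propositional formula in conjunctive normal form, take an unknown $y_\ell$ for each literal $\ell$. Impose $y_\ell\wedge y_{\neg\ell}\leq b$ for each $\ell$, and $a\leq\bigvee_{\ell\in D}y_\ell$ for each clause $D$. These inclusions can be written as equations. Given a solution, the set $\{\ell:a\leq y_\ell\}$ contains no complementary pair, and it meets every clause because $a$ is join prime. Conversely, given a satisfying assignment, put $y_\ell=a$ if $\ell$ is true and $y_\ell=b$ otherwise.
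\end{proof}

\subsection{An example}\label{sec:example}
In the free distributive lattice on $a,b,c,d$, with meets written as products, let
\[
x=a\vee bc,\qquad y=c\vee ad,\qquad z=bc\vee abd,\qquad u=ad\vee bcd .
\]
Let $\mbf S$ be the poset $\{a,b,c,d,x,y,z,u\}$ with the four defined operations
\[
x=a\vee z,\qquad z=b\wedge y,\qquad y=c\vee u,\qquad u=d\wedge x .
\]
The strict inclusions in $\mbf S$ are $a<x$, $c<y$, $z<b,x,y$ and $u<d,x,y$. One checks at once that the defined operations satisfy (W).

Suppose that $\rho$ is a rank function on $\mbf S$. Since $b,y\nleq x$, (R3) forces $\rho(z,x)$ to be odd, and then (R2) gives $\rho(z,z)\leq\rho(z,x)$. Since $u\nleq a,z$, (R2) forces $\rho(u,x)$ to be even, and then (R3) gives $\rho(x,x)\leq\rho(u,x)$. Symmetrically, $\rho(u,u)\leq\rho(u,y)$ and $\rho(y,y)\leq\rho(z,y)$. Combining these with (R1),
\[
\rho(z,z)\leq\rho(z,x)\leq\rho(x,x)\leq\rho(u,x)\leq\rho(u,u)\leq\rho(u,y)\leq\rho(y,y)\leq\rho(z,y)\leq\rho(z,z).
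\]
Thus the odd number $\rho(z,x)$ equals the even number $\rho(u,x)$, which is absurd. By Lemma~\ref{rank-nec}, $\mbf S$ embeds in no free lattice.

Now present $\mbf S$ by its positive relations, together with its non-inclusions $s\nleq t$ for $s\notin\{x,y\}$ and $t\notin\{z,u\}$. These imply the remaining non-inclusions. The presentation is consistent and standardized in the sense of \cite{NP2}, and it occurs in a finite distributive, hence bounded, lattice. So it contradicts \cite[Theorem~3.1]{NP2}. The argument given there lifts $\mbf S$ through an infinite sequence of doublings, but the lifted elements need not generate a bounded sublattice of the inverse limit.

\section{The lower bound}

We use the equality of EXPTIME with alternating polynomial space \cite{CKS}. Fix an alternating machine for an EXPTIME-complete language. After adding a clock and dummy steps, we may assume that on each input:
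\begin{itemize}
\item the machine uses cells $1,\dots,N$, with $N$ polynomial in the input length, the head moves at every step, and every computation halts;
\item a nonhalting configuration $c$ has successors $\sigma_\mu(c)$, for $\mu=ef\in\{0,1\}^2$, given by four transition functions, and $c$ is accepted if and only if for each $e$ there is an $f$ such that $\sigma_{ef}(c)$ is accepted;
\item the initial configuration $c^0$ is nonhalting, and its four successors are all equal, say to $c^1$.
\end{itemize}
Call an accepting halting configuration \emph{final}. We consider only configurations reachable from $c^0$. The \emph{height} of a configuration is the length of the longest computation starting from it.

\begin{thm}\label{hard}
From an input one can compute in polynomial time a quasi-identity which holds in all semidistributive lattices if the input is rejected, and fails in $\mbf F_3$ if the input is accepted.
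\end{thm}

As EXPTIME is closed under complement, this will complete the proof of Theorem~\ref{main}.

\subsection{The quasi-identity}
Code a configuration as a word $c\in\Gamma^N$. The letter $c_i$ records the symbol in cell $i$, the state, the head position and the scanned symbol, so $\Gamma$ has polynomial size. A letter is \emph{final} if it records the accepting halting state.

Suppose that $a\in\Gamma$ records a nonhalting state. From $a$, transition function $\mu$ determines a new state $q'$, a written symbol $\gamma'$ and a new head position $l'$. For such $a$ only, let $(a,b)\in R^\mu_{ij}$ if:
\begin{itemize}
\item $b$ records the state $q'$ and the head position $l'$;
\item if $i=l'$, the scanned symbol of $b$ is the cell symbol of $a$;
\item if $i=j$, the cell symbol of $b$ is $\gamma'$ when $i$ is the head position in $a$, and is the cell symbol of $a$ otherwise.
\end{itemize}
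Then, for a configuration $c$ and an arbitrary word $d\in\Gamma^N$,
\begin{equation}\label{local}
(c_i,d_j)\in R^\mu_{ij}\text{ for all }i,j\quad\iff\quad c\text{ is nonhalting and }d=\sigma_\mu(c).
\end{equation}

For $k\in\mathbb Z_4$, let $\leq_k,\vee_k,\wedge_k$ mean $\leq,\vee,\wedge$ if $k$ is even, and $\geq,\wedge,\vee$ if $k$ is odd. Take variables $z^k$, $t^k_\mu$ and $x^k_{\mu ia}$, for $\mu\in\{0,1\}^2$, $1\leq i\leq N$ and $a\in\Gamma$. Let $\Sigma$ consist of the following relations, for all values of the indices:
\begin{enumerate}[(C1)]
\item $t^k_\mu$ is the $\vee_k$-join of $z^k$ and the $x^k_{\mu ia}$, $a\in\Gamma$ (one relation for each $k,\mu,i$);
\item $x^k_{\mu ia}\leq_k t^{k+2}_{e0}\vee_k t^{k+2}_{e1}$, for $e=0,1$;
\item $x^k_{\nu ia}\leq_k x^{k+1}_{\mu jb}$, whenever $(a,b)\notin R^\mu_{ij}$;
\item $x^k_{\nu1a}\leq_k z^{k+1}$, whenever $a$ is not final.
\end{enumerate}
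For $c\in\Gamma^N$, let $x^k_\mu[c]$ be the $\wedge_k$-meet of the $x^k_{\mu ic_i}$, $1\leq i\leq N$. Our quasi-identity, which has polynomial size, is
\[
(\ast)\qquad\Sigma\ \Longrightarrow\ x^0_{00}[c^0]\leq x^1_{00}[c^1].
\]

\subsection{Proof of Theorem~\ref{hard}}

\begin{lm}\label{sound}
Suppose that $\Sigma$ holds in a semidistributive lattice, that $c$ is a configuration, and that $d\in\Gamma^N$. If $x^k_\nu[c]\nleq_k x^{k+1}_\mu[d]$, then $c$ is nonhalting, $d=\sigma_\mu(c)$, and $d$ is accepted.
\end{lm}

\begin{proof}
Induct on the height of $c$, and put $v=x^{k+1}_\mu[d]$. Note that $v$ is the $\vee_k$-join of the $x^{k+1}_{\mu jd_j}$. So (C3) and \eqref{local} show that $c$ is nonhalting and $d=\sigma_\mu(c)$. If $d$ is final we are done, so assume it is not, and fix $e$.

By (C2), there is an $f$ with $t^{k+2}_{ef}\nleq_k v$. Apply Fact~\ref{facts}(4), or its dual, repeatedly to the $N$ representations of $t^{k+2}_{ef}$ in (C1). This shows that $t^{k+2}_{ef}$ is the $\vee_k$-join of $z^{k+2}$ and the elements $x^{k+2}_{ef}[d']$, $d'\in\Gamma^N$. By (C4) for $k+1$, we have $z^{k+2}\leq_k x^{k+1}_{\mu1d_1}\leq_k v$. Hence $x^{k+2}_{ef}[d']\nleq_k v$ for some $d'$, that is,
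\[
x^{k+1}_\mu[d]\nleq_{k+1}x^{k+2}_{ef}[d'].
\]
By induction, $d$ is nonhalting and $\sigma_{ef}(d)$ is accepted. As $e$ was arbitrary, $d$ is accepted.
\end{proof}

So $(\ast)$ holds in every semidistributive lattice when the input is rejected. The next lemma, with Lemma~\ref{three}, finishes the proof.

\begin{lm}
If the input is accepted, then $(\ast)$ fails in a finitely generated free lattice.
\end{lm}

\begin{proof}
Regard $\Sigma$ as a cover system, with the variables of even $k$ in $P$ and those of odd $k$ in $Q$. The relations (C3) and (C4) are the edges, and each relation (C2) is a cover. A relation (C1) is expressed by the covers
\[
(t^k_\mu,\{z^k\}\cup\{x^k_{\mu ia}:a\in\Gamma\}),\qquad(z^k,\{t^k_\mu\}),\qquad(x^k_{\mu ia},\{t^k_\mu\}).
\]
The solutions of this system are exactly the assignments satisfying $\Sigma$. Put
\[
Z^k=\{z^k\}\cup\{t^k_\mu:\mu\in\{0,1\}^2\},\qquad A^k_\mu[c]=\{t^k_\mu\}\cup\{x^k_{\mu ic_i}:1\leq i\leq N\}.
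\]
The set $Z^k$ has no obligations. The obligations of $A^k_\mu[c]$ are the two sets $\{t^{k+2}_{e0},t^{k+2}_{e1}\}$, and $Z^{k+2}$ meets both. We claim that the following pairs are winning, where we disregard the order within a pair:
\begin{enumerate}[(1)]
\item $Z^k$ and $Z^{k+1}$;
\item $A^k_\nu[c]$ and $Z^{k-1}$;
\item $A^k_\nu[c]$ and $Z^{k+1}$, if $c$ is final;
\item $A^k_\nu[c]$ and $A^{k+1}_\mu[d]$, if $c$ is nonhalting and $d=\sigma_\mu(c)$ is accepted.
\end{enumerate}
None of these pairs spans an edge, by inspection of (C3) and (C4), using \eqref{local} for (4). This settles (1). In (2) and (3), answer each obligation with $Z^{k+2}$, which leads to (1).

For (4), induct on the height of $d$. Answer the obligations of $A^{k+1}_\mu[d]$ with $Z^{k+3}=Z^{k-1}$, which leads to (2). Now consider the obligation of $A^k_\nu[c]$ indexed by $e$. If $d$ is final, answer with $Z^{k+2}$, which leads to (3). Otherwise choose $f$ such that $\sigma_{ef}(d)$ is accepted, and answer with $A^{k+2}_{ef}[\sigma_{ef}(d)]$. This leads to a pair of type (4) of smaller height.

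In particular $(A^0_{00}[c^0],A^1_{00}[c^1])$ is winning. The solution given by Lemma~\ref{game-suff} therefore satisfies $\Sigma$ and $x^0_{00}[c^0]\nleq x^1_{00}[c^1]$.
\end{proof}

\section{The $\forall\exists$-theory of free lattices}

\subsection{Some auxiliary formulas}
Let $\op{cj}(z,t)$ be the existential formula
\[
\exists z_1,z_2,r\ \ (z=z_1\wedge z_2\ \ \&\ \ z_1\nleq t\ \ \&\ \ z_2\nleq t\ \ \&\ \ z\vee r=t\ \ \&\ \ r\neq t),
\]
and let $\op{cm}(z,t)$ be its dual.

\begin{lm}\label{cj}
In a free lattice, $\op{cj}(z,t)$ implies $z\in C(t)$. The converse holds if $z$ is not a generator and $t$ is not the least element.
\end{lm}

\begin{proof}
Assume $\op{cj}(z,t)$. By (W), $z\leq c$ for some $c\in C(t)$. Since $t=z\vee r$ and $r<t$, some $c'\in C(t)$ is below $z$. As $C(t)$ is an antichain, $c'=z=c$.

Conversely, let $m_1,\dots,m_k$ be the canonical meetands of $z$. By Fact~\ref{facts}(3), $k\geq2$ and no $m_i$ is below $t$. Put $z_1=m_1$ and $z_2=m_2\wedge\dots\wedge m_k$, so that $z_2>z$. If $z_2\leq t$, then (W) puts $z_2$ below a member of the antichain $C(t)$, which is impossible. For $r$, take the join of the other canonical joinands of $t$, or any $r<t$ if there are none.
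\end{proof}

To keep generators out of the way, we use the terms
\[
\underline m=(c_1\wedge c_2)\vee(c_1\wedge c_3)\vee(c_2\wedge c_3),\qquad
\overline m=(c_1\vee c_2)\wedge(c_1\vee c_3)\wedge(c_2\vee c_3).
\]
Whatever the values of the $c_i$, a generator above $\underline m$ is above two of them by primeness, and hence above $\overline m$. Dually, a generator below $\overline m$ is below $\underline m$.

If the $c_i$ are distinct generators, the interval $[\underline m,\overline m]$ contains the two elements
\[
(c_1\vee(c_2\wedge c_3))\wedge(c_i\vee(c_1\wedge c_j)),\qquad\{i,j\}=\{2,3\},
\]
and their duals. These four elements are independent (Whitman \cite{W2}; see also \cite[Section~5]{NP3}). So in this case the interval contains a copy of $\mbf F_\omega$.

\subsection{Coding tilings}
A \emph{tile set} is a finite set $D$ with relations $H,V\subseteq D^2$. A \emph{tiling} of $\mathbb Z^2$, $\mathbb N^2$ or $\mathbb Z_p^2$ is a map to $D$ that sends horizontally consecutive points to pairs in $H$, and vertically consecutive points to pairs in $V$.

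\begin{fact}[Gurevich and Koryakov \cite{GK}]\label{domino}
No decidable set contains all tile sets that tile some $\mathbb Z_p^2$, $p\geq1$, and excludes all tile sets that do not tile $\mathbb Z^2$.
\end{fact}

Fix a tile set. A \emph{sort} is a triple $\theta=(i,j,d)\in\mathbb Z_4\times\mathbb Z_4\times D$, and it is even or odd according to $i+j$. A sort of the form $(i+1,j,d')$ is \emph{east} of $\theta$, and one of the form $(i,j+1,d')$ is \emph{north} of $\theta$. Take a variable $t_\theta$ for each sort. For even $\theta$, let $\delta_\theta(u)$ be $\op{cj}(u,t_\theta)$ and let $\leq_\theta$ be $\leq$. For odd $\theta$, use $\op{cm}$ and $\geq$ instead. Write $(u,\theta)\to(v,\theta')$ for the existential formula
\[
\delta_\theta(u)\ \ \&\ \ \delta_{\theta'}(v)\ \ \&\ \ u\nleq_\theta v .
\]

For a nonempty set $\Theta$ of sorts, let $\psi_\Theta$ say that there are $c_1,c_2,c_3$ and $(t_\theta)_{\theta\in\Theta}$ satisfying the following conditions, in which all sorts range over $\Theta$.
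\begin{enumerate}[(T1)]
\item $\underline m\leq t_\theta\leq\overline m$ for all $\theta$.
\item $\delta_\theta(u)$ holds for some $\theta$ and some $u$.
\item If $\delta_\theta(u)$, then $u\nleq_\theta t_{\theta'}$ for some $\theta'$ east of $\theta$, and also for some $\theta'$ north of $\theta$.
\item If $(u,\theta)\to(v,\theta')$ with $\theta'$ east (respectively north) of $\theta$, then the pair of tiles of $\theta$ and $\theta'$ is in $H$ (respectively $V$).
\item Suppose that $\theta_1$ is east of $\theta_0$, $\theta_2$ is north of $\theta_0$, and $\theta_3$ is north of $\theta_1$. If $(u_0,\theta_0)\to(u_1,\theta_1)\to(u_3,\theta_3)$ and $(u_0,\theta_0)\to(u_2,\theta_2)$, then $u_2\nleq_{\theta_2}u_3$.
\end{enumerate}
Quantifiers over sorts are finite conjunctions and disjunctions. In (T3)--(T5) the element variables are universally quantified and the formulas $\delta_\theta$ occur only in hypotheses, so these conditions are universal. Hence $\psi=\op{OR}_\Theta\psi_\Theta$ is equivalent to an $\exists\forall$-sentence, which is computable from the tile set.

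\begin{lm}\label{tile1}
If $\psi$ holds in a free lattice, then the tile set tiles $\mathbb Z^2$.
\end{lm}

\begin{proof}
Fix witnesses for some $\psi_\Theta$, and call $(u,\theta)$ a \emph{point} if $\delta_\theta(u)$. We claim that every point has an arrow to a point of a sort east of its own, and an arrow to a point of a sort north of its own.

By duality, let $\theta$ be even, and take $\theta'$ as in (T3). Since $u\nleq t_{\theta'}$, the element $t_{\theta'}$ is not the greatest, and it has a canonical meetand $v$ with $u\nleq v$. If $v$ were a generator, then $\underline m\leq t_{\theta'}\leq v$ would give $u\leq t_\theta\leq\overline m\leq v$. So $v$ is not a generator, and the dual of Lemma~\ref{cj} gives $\delta_{\theta'}(v)$. This proves the claim.

Start from the point given by (T2), and follow eastward arrows to form an infinite row. Given a row, form the next one by choosing a northward arrow from each of its points. By (T5), consecutive points of the new row are again joined by eastward arrows. By (T4), the tiles of these points form a tiling of $\mathbb N^2$. Compactness gives a tiling of $\mathbb Z^2$.
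\end{proof}

\begin{lm}\label{tile2}
If the tile set tiles some $\mathbb Z_p^2$, then $\psi$ holds in $\mbf F_\kappa$ for every $\kappa\geq3$.
\end{lm}

\begin{proof}
Lift the tiling to $\mathbb Z_{8p}^2$. Give each point $\xi$ of this torus the sort formed by its coordinates modulo $4$ and its tile. Let $\Theta$ be the set of sorts that occur; each of them occurs at least twice.

Let $c_1,c_2,c_3$ be distinct generators. In $[\underline m,\overline m]$ choose an independent family consisting of elements $g_\xi$ and $g'_\xi$ for each point $\xi$, and an element $g_{\xi\eta}$ for each even $\xi$ and odd $\eta$ that are \emph{not} neighbours in the torus. For even $\xi$ and odd $\eta$, put
\[
u_\xi=g_\xi\wedge g'_\xi\wedge\bigwedge_{\eta'} g_{\xi\eta'},\qquad
u_\eta=g_\eta\vee g'_\eta\vee\bigvee_{\xi'} g_{\xi'\eta}.
\]
By independence, $u_\xi\nleq u_\eta$ exactly when $\xi$ and $\eta$ are neighbours. Let $t_\theta$ be the join of the $u_\xi$ of sort $\theta$ if $\theta$ is even, and their meet if $\theta$ is odd.

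We claim that $\delta_\theta$ defines in $\mbf F_\kappa$ exactly the set of the $u_\xi$ of sort $\theta$. By duality, let $\theta$ be even. For $\xi$ of sort $\theta$, take $z_1=g_\xi$ and $z_2=g'_\xi\wedge\bigwedge_{\eta'}g_{\xi\eta'}$, and let $r$ be the join of the other $u_{\xi'}$ of sort $\theta$. We have $t_\theta\leq\bigvee_{\xi'}g'_{\xi'}$, $t_\theta\leq\bigvee_{\xi'}g_{\xi'}$ and $r\leq\bigvee_{\xi'\neq\xi}g_{\xi'}$. So independence gives $z_1\nleq t_\theta$, $z_2\nleq t_\theta$ and $u_\xi\nleq r$. Thus $\op{cj}(u_\xi,t_\theta)$ holds.

By Lemma~\ref{cj}, these $u_\xi$ belong to $C(t_\theta)$. They join to $t_\theta$, so by irredundancy they exhaust $C(t_\theta)$. The same lemma then shows that no other element satisfies $\delta_\theta$, proving the claim.

Among the four neighbours of a point $\xi$, only $\xi+(1,0)$ has a sort east of that of $\xi$, and only $\xi+(0,1)$ has a sort north of it. Hence the eastward and northward arrows are exactly the unit steps of the torus, and (T1)--(T5) follow.
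\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
By Lemmas~\ref{tile1} and~\ref{tile2}, the set of tile sets for which $\mbf F_\kappa\models\psi$ separates the two sets in Fact~\ref{domino}. It is therefore undecidable.
\end{proof}

\end{document}
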